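\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{identity}[theorem]{Identity}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cs}[1]{\langle #1\rangle}

\begin{document}

\title[Kazhdan--Lusztig elements in Young's form]
{Kazhdan--Lusztig elements in Young's form and the failure of positivity outside type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goertzen and Williamson asked whether the change of basis between Young's seminormal basis and the Kazhdan--Lusztig basis of a Specht module is always non-negative. We show that this is equivalent to asking whether all Kazhdan--Lusztig elements have non-negative matrices in Young's form. Both questions have analogs for other Coxeter groups. We prove that the matrix version fails for every Coxeter group with a component not of type $A$, and we decide the change of basis version for every finite irreducible type other than $A_n$ and $D_4$. The original question, for the symmetric group, remains open.
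\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a partition of $n$. The Specht module $S^\lambda$ has an orthonormal basis $v_U$, indexed by standard tableaux, on which the simple transpositions act by
\begin{equation}\label{young}
s_i\,v_U=\frac1a\,v_U+\sqrt{1-\frac1{a^2}}\;v_{s_iU}\,,
\end{equation}
where $a$ is the content of $i+1$ minus the content of $i$. This is Young's seminormal basis, up to positive scalars that play no role here. The same formula applies to skew shapes.

The matrices of the elements $1+s_i$ are visibly non-negative. Greene \cite{Gr} showed that so is the matrix of the sum of the permutations of an interval. These are special cases of the Kazhdan--Lusztig elements
\begin{equation}\label{kl}
b_w=\sum_{x\leq w}P_{x,w}(1)\,x\,,
\end{equation}
and Haiman \cite{Ha} proved that every $b_w$ has non-negative trace on $S^\lambda$.

Let $v_\lambda$ be the vector of the tableau filled row by row. As $w$ runs over the longest representatives of the cosets of the row group, the non-zero vectors $b_wv_\lambda$ form a basis of $S^\lambda$ \cite{KL,Ge}. In the terminology of \cite{GW}, this is the basis dual to the Kazhdan--Lusztig basis. Goertzen and Williamson \cite{GW} asked whether the cone spanned by the seminormal basis always lies in the cone spanned by the Kazhdan--Lusztig basis. Equivalently, they asked whether the vectors $b_wv_\lambda$ have non-negative coordinates. They proved this for hooks, for two-column shapes and for the shapes $(n-2,2)$.

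The purpose of this article is to treat the same question for the other Coxeter groups. Formula \eqref{young} makes sense for any of them once differences of contents are replaced by heights of roots. For a finite group it gives Solomon's descent representations \cite{So}, which in type $A$ are those of the ribbon shapes. Young forms of this kind are due to Ram \cite{Ra} and to Adin, Brenti and Roichman \cite{ABR}.

There are two things one may ask: that all the matrices of the $b_w$ be non-negative, or only that the change of basis be non-negative. For the symmetric groups taken together these are equivalent (Proposition~\ref{equiv}). We show that the first property fails as soon as the group is not of type $A$, although Greene's theorem remains true (Theorem~\ref{thmat}). We also show that the second fails in types $B_n$ ($n\geq3$), $D_n$ ($n\geq5$), $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$, and holds for all dihedral groups (Theorem~\ref{thbase}).

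We do not settle the question of \cite{GW} for the symmetric group itself. Our results show that an affirmative answer would have to rest on something special to type $A$. In particular it cannot be deduced from the positivity theorems of \cite{EW} by an argument valid for all Weyl groups, or even for all simply laced ones.

The proofs rely on one formula, for the element $b_w$ attached to the double coset of a simple reflection. The dihedral case rests on a product formula (Identity~\ref{iden}).

\section{Definitions}

\subsection{Kazhdan--Lusztig elements}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order of $st$. We define $b_w\in\mathbb RW$ by \eqref{kl}. If $I\subseteq S$ generates a finite subgroup $W_I$, with longest element $w_I$, we write
\[
b_I=b_{w_I}=\sum_{x\in W_I}x\,.
\]
The $b_w$ whose right descent set contains $I$ form a basis of the right $W_I$-invariant elements of $\mathbb RW$ \cite{KL}. We will use the theorem of Elias and Williamson \cite{EW}, known earlier for Weyl groups, that
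\begin{equation}\label{pos}
b_x\,b_y\in\sum_{z\in W}\mathbb Z_{\geq0}\,b_z\qquad\text{for all }x,y\in W.
\end{equation}

\subsection{The Young form of a Coxeter group}

Let $V$ be the geometric representation of $W$, with basis $(\alpha_s)_{s\in S}$. Thus
\[
s\alpha_t=\alpha_t+2\cos(\pi/m_{st})\,\alpha_s\,,
\]
and $W$ preserves the form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$. Let $\rho\in V^*$ be given by $\rho(\alpha_s)=1$ for all $s$. It lies in the open fundamental chamber, so $W$ acts freely on the orbit $\Omega=W\rho$. We call the elements of $\Omega$ weights.

A positive root $\beta=\sum c_s\alpha_s$ satisfies $1=(\beta,\beta)\leq\sum c_s^2\leq\rho(\beta)^2$. Hence $|\xi(\beta)|\geq1$ for every weight $\xi$ and every root $\beta$. Let $M$ be the real vector space with orthonormal basis $(v_\xi)_{\xi\in\Omega}$, and set
\begin{equation}\label{form}
s\,v_\xi=\frac1a\,v_\xi+\sqrt{1-\frac1{a^2}}\;v_{s\xi}\,,\qquad a=\xi(\alpha_s)\,.
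\end{equation}
We write $\zeta(a)=1+1/a$. For $W_I$ finite with positive roots $\Phi_I^+$, and for a $W_I$-orbit $O\subseteq\Omega$, we put
\[
\zeta_I(\xi)=\prod_{\beta\in\Phi_I^+}\zeta(\xi(\beta))\,,\qquad
u_O=\sum_{\xi\in O}\sqrt{\zeta_I(\xi)}\;v_\xi\,.
\]
Note that $\zeta_I(\xi)\geq0$, with equality exactly when $\xi$ takes the value $-1$ on $\Phi_I^+$. The following lemma is essentially known \cite{Gr,Ra,ABR}. We include a proof that covers all Coxeter groups.

\begin{lemma}\label{rep}
Formula \eqref{form} defines a representation of $W$. If $W_I$ is finite and $O=W_I\xi$, then
\[
b_I\,v_\xi=\sqrt{\zeta_I(\xi)}\;u_O\qquad\text{and}\qquad \sum_{\eta\in O}\zeta_I(\eta)=|W_I|\,.
\]
\end{lemma}

\begin{proof}
By continuity it suffices to prove the lemma with $\rho$ replaced by $\tau\rho$, $\tau>1$. The operators
\[
(D_sf)(\xi)=f(s\xi)+\frac{f(\xi)-f(s\xi)}{\xi(\alpha_s)}
\]
satisfy the Coxeter relations on polynomial functions. Indeed, each relation involves only a finite reflection group, and the $D_s$ give the polynomial representation of its graded Hecke algebra \cite{Lu,RS}. Every function on a finite orbit is the restriction of a polynomial, so the relations also hold on functions on $\Omega$. Let $\omega$ be multiplication by the finite product
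\[
\prod_{\beta>0,\ \xi(\beta)<0}\sqrt{\frac{\xi(\beta)-1}{\xi(\beta)+1}}\,.
\]
The matrix of $\omega^{-1}D_s\omega$ is \eqref{form}, which proves the first claim.

The sum of $\prod_{\beta\in\Phi_I^+}(\beta+1)/\beta$ over $W_I$ is an alternating polynomial divided by $\prod\beta$. It is thus a polynomial of degree zero, and its top degree part shows that it equals $|W_I|$.

Finally, let $s\in I$ and $a=\xi(\alpha_s)$. By \eqref{form}, a vector is fixed by $s$ exactly when, for all $\xi$, its coordinates at $\xi$ and $s\xi$ are proportional to $\sqrt{\zeta(a)}$ and $\sqrt{\zeta(-a)}$. Since $s$ permutes $\Phi_I^+\setminus\{\alpha_s\}$, the $W_I$-invariant vectors supported on $O$ are the multiples of $u_O$. The formula for $b_I$ follows, because $b_I/|W_I|$ is the orthogonal projection onto the invariants.
\end{proof}

In particular, every product of elements $b_I$ has a non-negative matrix.

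\subsection{Descent representations}

Suppose that $W$ is finite, so that $-\rho\in\Omega$. For $J\subseteq S$, let $\mathcal D_J$ be the set of elements whose right descent set is exactly $J$. The vectors $v_{-x\rho}$, $x\in\mathcal D_J$, span a submodule of $M$, the descent representation attached to $J$. It contains the vector
\[
v_J=v_{-w_J\rho}\,,
\]
which is fixed by $W_J$ and plays the role of $v_\lambda$. The vectors $b_xv_J$, $x\in\mathcal D_J$, form its dual Kazhdan--Lusztig basis. Let $\mathcal C_J$ be the cone that they span. We say that \emph{the change of basis is non-negative} for $J$ if all vectors of $\mathcal C_J$ have non-negative coordinates.

\begin{lemma}\label{cone}
If $B$ is a product of Kazhdan--Lusztig elements, then $Bv_J\in\mathcal C_J$.
\end{lemma}

\begin{proof}
We have $|W_J|\,Bv_J=Bb_Jv_J$. By \eqref{pos}, $Bb_J$ is a non-negative combination of elements $b_x$ whose right descent set $J'$ contains $J$. Each of them equals $b_xb_{J'}/|W_{J'}|$. If $s\in J'\setminus J$, then $-w_J\rho$ takes the value $-1$ on $w_J\alpha_s\in\Phi^+_{J'}$, and so $b_{J'}v_J=0$. Only the terms with $J'=J$ remain.
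\end{proof}

\section{The main results}

\begin{theorem}\label{thmat}
Suppose that $(W,S)$ has an irreducible component which is not of finite type $A$. Then some $b_w$ has a negative diagonal entry in $M$.
\end{theorem}

For instance, in type $B_2$ the diagonal entry of $b_{sts}=1+s+t+st+ts+sts$ at the weight $t\rho$ is $4-3\sqrt2$.

\begin{theorem}\label{thbase}
Let $W$ be finite and irreducible, and not of type $A_n$ or $D_4$. The change of basis is non-negative for all $J\subseteq S$ if and only if $W$ is dihedral.
\end{theorem}

In each of our counterexamples one coordinate takes both signs on $\mathcal C_J$. Positivity therefore cannot be restored by rescaling the vectors $v_\xi$.

The next statement, proved in the Appendix, shows that both theorems concern analogs of the same question. Its first condition is the affirmative answer to the question of \cite{GW}. Its second is a term by term version of Haiman's theorem.

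\begin{proposition}\label{equiv}
The following statements on the symmetric groups are equivalent.
\begin{enumerate}
\item[(i)] For all $\lambda$ and $w$, the vector $b_wv_\lambda$ has non-negative coordinates.
\item[(ii)] For all $\lambda$ and $w$, the diagonal entries of $b_w$ on $S^\lambda$ are non-negative.
\item[(iii)] For all skew shapes and all $w$, every entry of $b_w$ in the form \eqref{young} is non-negative.
\end{enumerate}
\end{proposition}

\section{Derivation of the negative entries}

\subsection{The double coset of a simple reflection}

Let $W_I$ be finite, let $t\in S\setminus I$, and let $K$ be the set of $s\in I$ that commute with $t$. We have $W_I\cap tW_It=W_K$. Every element of $W_ItW_I$ is uniquely of the form $utx$, with $x\in W_I$ and $u$ a minimal representative of $W_I/W_K$, and the lengths add (see \cite[\S2.3]{AB}). Let $w$ be the longest element of $W_ItW_I$. Write $W_I(q)=\sum_{x\in W_I}q^{\ell(x)}$ and
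\[
p(q)=\frac{W_I(q)}{W_K(q)}=\sum_{i=0}^Np_i\,q^i\,,\qquad h=p_{\lfloor N/2\rfloor}\,,
\]
where $N=\ell(w_I)-\ell(w_K)$. Then $p_i=p_{N-i}$ and $\ell(w)=\ell(w_I)+N+1$. The next lemma is the usual computation of the Kazhdan--Lusztig polynomial of a cone.

\begin{lemma}\label{double}
We have $b_w=h\,b_I+|W_K|^{-1}\,b_I\,t\,b_I$.
\end{lemma}

\begin{proof}
In the Hecke algebra, let $\sigma$ and $\sigma'$ be the sums of the $T_x$ over $W_I$ and over $W_ItW_I$. Then
\[
\sigma(1+T_t)\sigma=W_K(q)\,\bigl(\sigma'+p(q)\,\sigma\bigr)\,.
\]
The elements $q^{-\ell(w_I)/2}\sigma$, $q^{-1/2}(1+T_t)$ and $q^{-\ell(w_K)/2}W_K(q)$ are bar-invariant. Hence so is $q^{-\ell(w)/2}(\sigma'+p\,\sigma)$. Put
\[
P(q)=\sum_{0\leq i\leq N/2}(p_i-p_{i-1})\,q^i\,,\qquad p_{-1}=0\,.
\]
The coefficient of $q^i$ in $r=p-P$ is $p_{i-1}$ for $i\leq N/2$ and $p_i$ otherwise. Thus $r(q)=q^{N+1}r(1/q)$, and $q^{-\ell(w)/2}r\,\sigma$ is bar-invariant. It follows that $q^{-\ell(w)/2}(\sigma'+P\sigma)$ is bar-invariant. Since $\deg P\leq(\ell(w)-\ell(w_I)-1)/2$, it is the element $C'_w$ of \cite{KL}. We conclude by setting $q=1$, since $P(1)=h$.
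\end{proof}

For a $W_I$-orbit $O\subseteq\Omega$, define
\begin{equation}\label{sigma}
\Sigma(O)=h+\frac1{|W_K|}\sum_{\xi\in O}\frac{\zeta_I(\xi)}{\xi(\alpha_t)}\,.
\end{equation}

\begin{lemma}\label{block}
For $\xi,\eta\in O$, the entry $(\xi,\eta)$ of $b_w$ is $\Sigma(O)\sqrt{\zeta_I(\xi)\,\zeta_I(\eta)}$.
\end{lemma}

\begin{proof}
The action on $\Omega$ is free, so $tO\cap O=\emptyset$. The scalar product of $u_O$ with $t\,u_O$ is therefore $\sum_{\xi\in O}\zeta_I(\xi)/\xi(\alpha_t)$. The result follows from Lemmas~\ref{rep} and~\ref{double}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmat}}

By Lemma~\ref{rep}, $\zeta_I$ is positive somewhere on each orbit. It thus suffices to find $I$, $t$ and $O$ such that $\Sigma(O)<0$. By hypothesis, the Coxeter graph contains an edge with label $m\geq4$, or an induced cycle with all labels $3$, or an induced subgraph of type $D_4$. We treat these cases in turn.

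\medskip\noindent\emph{An edge with label $4\leq m\leq\infty$.}
Let $s,t$ be its ends, and put $c=2\cos(\pi/m)>1$. Take $I=\{s\}$, so that $K=\emptyset$ and $h=1$. The two weights of $O=\{t\rho,\,st\rho\}$ take on $(\alpha_s,\alpha_t)$ the values
\begin{equation}\label{orbit2}
(1+c,\,-1)\qquad\text{and}\qquad(-1-c,\;c^2+c-1)\,.
\end{equation}
Hence
\begin{equation}\label{neg2}
\Sigma(O)=1-\frac{2+c}{1+c}+\frac{c}{(1+c)(c^2+c-1)}=-\frac{c-1}{c^2+c-1}<0\,.
\end{equation}

\medskip\noindent\emph{Type $D_4$.}
Let $t$ be the central node and $I=\{s_1,s_2,s_3\}$, with roots $\alpha_1,\alpha_2,\alpha_3$. Then $K=\emptyset$, $p=(1+q)^3$ and $h=3$. (Here $w$ is the element for which Braden found $2$-torsion in intersection cohomology \cite{WB}.) Let $O$ be the orbit of $tw_I\rho$, a weight with value $3$ on each $\alpha_i$ and $-4$ on $\alpha_t$. The weights of $O$ have values $\pm3$ on the $\alpha_i$. If $j$ of these signs are negative, the value on $\alpha_t$ is $3j-4$, and $\zeta_I=4^{3-j}\,2^j/27$. Hence
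\begin{equation}\label{neg4}
\Sigma(O)=3+\frac1{27}\left(-\frac{64}4-3\cdot32+3\cdot\frac{16}2+\frac85\right)=-\frac15\,.
\end{equation}

\medskip\noindent\emph{A cycle of length $n\geq3$.}
Its nodes $s_0,\dots,s_{n-1}$ generate an affine symmetric group. The values of a weight on their roots can be written $\xi(\alpha_i)=x_{i+1}-x_i$, for a sequence $(x_i)_{i\in\mathbb Z}$ defined up to an additive constant. Then $\rho$ corresponds to $x_i=i$, and $s_i$ exchanges the terms in positions $i+kn$ and $i+1+kn$ for all $k$. The orbit of $\rho$ under this subgroup gives all the integer sequences with $x_{i+n}=x_i+n$ for which $x_1,\dots,x_n$ are distinct modulo $n$.

Take $t=s_0$ and $I=\{s_1,\dots,s_{n-1}\}$. Then $W_K$ permutes the positions $2,\dots,n-1$, and
\[
p=(1+q+\dots+q^{n-1})(1+q+\dots+q^{n-2})\,,\qquad h=n-1\,.
\]
Let $y_k=(n+1)k$, and let $O$ be the orbit in which $(x_1,\dots,x_n)$ runs over the rearrangements of $(y_1,\dots,y_n)$. We have $\xi(\alpha_0)=n+x_1-x_n$. In \eqref{sigma}, fix $x_1=y_i$ and $x_n=y_j$, and sum over $W_K$ using Lemma~\ref{rep}. This gives
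\[
\Sigma(O)=n-1+\sum_i\ \prod_{k\neq i}\zeta(y_k-y_i)\ \sum_{j\neq i}\frac1{n+y_i-y_j}\prod_{k\neq i,j}\zeta(y_j-y_k)\,.
\]
The inner sum is the partial fraction expansion of $\prod_{k\neq i}\zeta(z-y_k)-1$, evaluated at $z=n+y_i$. Moreover $\sum_i\prod_{k\neq i}\zeta(y_k-y_i)=n$, as one sees from the coefficient of $1/z$ at infinity in $\prod_k\zeta(y_k-z)$. Therefore
\[
\Sigma(O)=-1+\sum_i\ \prod_{k\neq i}\zeta(y_k-y_i)\,\zeta(n+y_i-y_k)\,.
\]
For $i<n$, the factor $k=i+1$ contains $\zeta(-1)=0$. The term $i=n$ telescopes, and with $u=n+1$ we obtain
\[
\Sigma(O)=-1+\prod_{l=1}^{n-1}\frac{lu-1}{lu}\cdot\frac{(l+1)u}{(l+1)u-1}
=-\frac{n-1}{n^2+n-1}<0\,.
\]
This proves Theorem~\ref{thmat}.\qed

\subsection{The counterexamples of Theorem~\ref{thbase}}

A finite irreducible Coxeter group which is neither dihedral nor of type $A_n$ or $D_4$ has a standard parabolic subgroup of type $B_3$, $H_3$ or $D_5$. In each case we use one node of that subgroup to annihilate the weights that would hide a negative entry.

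\medskip\noindent\emph{Types $B_3$ and $H_3$.}
Let $m_{rs}=2$, $m_{rt}=3$ and $m_{st}=m\in\{4,5\}$. Put $c=2\cos(\pi/m)$ and $J=\{s\}$. Consider the weights
\[
\xi_0=-s\rho\,,\qquad\xi_1=t\xi_0\,,\qquad\xi_2=s\xi_1\,,\qquad\xi_3=t\xi_2\,.
\]
On $(\alpha_s,\alpha_t,\alpha_r)$, the first takes the values $(1,\,-1-c,\,-1)$ and the second the values $(1-c-c^2,\,1+c,\,-2-c)$. Thus $b_rv_{\xi_0}=0$, and $y=b_rb_tv_J$ is a combination of $v_{\xi_1}$ and $v_{r\xi_1}$ with positive coefficients. These two weights lie in different orbits of $W_{\{s,t\}}$. By Lemma~\ref{cone}, it suffices to find $x\in W_{\{s,t\}}$ such that $b_xv_{\xi_1}$ has a negative coordinate.

If $m=4$, then $c^2=2$, and $\xi_2$ and $\xi_1$ take the values \eqref{orbit2}. By \eqref{neg2}, the coordinate of $b_{sts}v_{\xi_1}$ at $\xi_2$ is negative.

If $m=5$, then $c^2=c+1$. On $(\alpha_s,\alpha_t)$, the weights $\xi_1$, $\xi_2$, $\xi_3$ take the values
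\[
(-2c,\,1+c)\,,\qquad(2c,\,-1-c)\,,\qquad(-1,\,1+c)\,.
\]
We have $b_{tsts}=b_tb_sb_tb_s-2\,b_tb_s=b_t\,(b_s\,t\,b_s)$. The coordinate of $b_s\,t\,b_s\,v_{\xi_1}$ at $\xi_3$ is zero, since $\xi_3(\alpha_s)=-1$. Its coordinate at $\xi_2$ is
\[
\sqrt{\zeta(2c)\,\zeta(-2c)}\cdot\frac{\zeta(-2c)-\zeta(2c)}{1+c}<0\,.
\]
Applying $b_t$ multiplies this coordinate by $\zeta(-1-c)>0$, so it stays negative.

In both cases, the coordinate at $\xi_2$ of $b_sy\in\mathcal C_J$ is positive.

\medskip\noindent\emph{Type $D_5$.}
Keep $t$, $I$ and $w$ as in type $D_4$, and let $r$ be the fifth node, joined to $s_1$. Put $J=\{t\}$, $L=\{r,s_1\}$ and
\[
y=b_I\,b_L\,b_t\,b_I\,v_J\in\mathcal C_J\,.
\]
The weight $-t\rho$ has value $-2$ on each $\alpha_i$, value $1$ on $\alpha_t$ and value $-1$ on $\alpha_r$. Let $O_1$ be its orbit under $W_I$, and $\Omega'$ its orbit under $W_{I\cup\{t\}}$. The vector $b_Iv_J$ is supported on $O_1$, where all its coordinates are positive. A weight of $O_1$ with value $+2$ on exactly $j$ of the $\alpha_i$ has value $1-2j$ on $\alpha_t$. It follows that the support of $b_tb_Iv_J$ consists of weights of three kinds.
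\begin{enumerate}
\item[(a)] Weights of $O_1$. They take the value $-1$ on $\alpha_r$ or on $\alpha_r+\alpha_1$, so their vectors are annihilated by $b_L$.
\item[(b)] The images $\xi$ under $t$ of the weights with $j=2$. They take the value $-1$ on $\alpha_2$ or on $\alpha_3$, and so do the weights $s_1\xi$. Since $W_L\xi\cap\Omega'=\{\xi,s_1\xi\}$, the vector $b_Ib_Lv_\xi$ vanishes on $\Omega'$.
\item[(c)] The image $\eta$ under $t$ of the weight with $j=3$. It has value $-3$ on each of $\alpha_1,\alpha_2,\alpha_3,\alpha_r$ and value $5$ on $\alpha_t$. In particular $\zeta_L(\eta)>0$ and $\zeta_I(\eta)>0$.
\end{enumerate}
The part of $y$ supported on $\Omega'$ is thus a positive multiple of $u_O$, where $O=W_I\eta$. This orbit takes the same values on $\alpha_1,\alpha_2,\alpha_3,\alpha_t$ as the one in \eqref{neg4}. By Lemma~\ref{block}, the vector $b_wy\in\mathcal C_J$ has negative coordinates on $O$.

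This proves the ``only if'' part of Theorem~\ref{thbase}.

\section{Proof of the dihedral case}

\subsection{A recurrence}

Let $S=\{s,t\}$ and $3\leq m=m_{st}<\infty$. If $J=\emptyset$ or $J=S$, the cone $\mathcal C_J$ is spanned by $v_J$. By symmetry we may assume that $J=\{s\}$. Write
\[
\psi=\frac{\pi}{2m}\,,\qquad[x]=\sin(\psi x)\,,\qquad\cs{x}=\cos(\psi x)\,.
\]
Let $\sigma_j=s$ for $j$ even and $\sigma_j=t$ for $j$ odd. Put $x_j=\sigma_j\cdots\sigma_1\sigma_0$ and $\xi_j=-x_j\rho$, with $\xi_{-1}=-\rho$. Then $\mathcal D_J=\{x_0,\dots,x_{m-2}\}$. By induction on $j$,
\[
\xi_j(\alpha_{\sigma_j})=a_j\,,\qquad\xi_j(\alpha_{\sigma_{j+1}})=-a_{j+1}\,,\qquad\text{where}\quad a_j=\frac{[2j+1]}{[1]}\,.
\]
Consider the non-negative vectors
\[
z_j=\sqrt{\zeta(-a_j)}\;v_{\xi_{j-1}}+\sqrt{\zeta(a_j)}\;v_{\xi_j}\,.
\]
We have $z_0=\sqrt2\,v_J$. Lemma~\ref{rep} gives $b_{\sigma_{j+1}}z_j=g_jz_{j-1}+g_{j+1}z_{j+1}$, where $g_j\geq0$ and
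\begin{equation}\label{gj}
g_j^2=\zeta(a_{j-1})\,\zeta(-a_j)=\frac{4\,[j]^2\,\cs{j-1}\,\cs{j+1}}{[2j-1]\,[2j+1]}\,.
\end{equation}
In particular $g_0=0$.

The Kazhdan--Lusztig polynomials of a dihedral group are all equal to $1$. Hence $b_{x_1}=b_tb_s$, and $b_{x_{k+1}}=b_{\sigma_{k+1}}b_{x_k}-b_{x_{k-1}}$ for $1\leq k\leq m-2$. We deduce that
\begin{equation}\label{expand}
b_{x_k}v_J=\sqrt2\,\sum_{j}A(k,j)\,g_1\cdots g_j\,z_j\,.
\end{equation}
Here $A(k,k)=1$, $A(k,j)=0$ unless $0\leq j\leq k$ and $k-j$ is even, and
\begin{equation}\label{rec}
A(k+1,j)+A(k-1,j)=A(k,j-1)+g_{j+1}^2\,A(k,j+1)\,.
\end{equation}

\subsection{The product formula}

\begin{identity}\label{iden}
For $i,j\geq0$ with $j+2i\leq m-2$, we have
\[
A(j+2i,\,j)=\frac{\cs{j+2i+1}}{\cs{j+1}}\ \prod_{l=1}^i\frac{[2l-1]\,[2j+2l]}{[2l]\,[2j+2l+1]}\,.
\]
\end{identity}

Without its first factor, the right side is a connection coefficient between $q$-ultraspherical polynomials, a formula that goes back to Rogers.

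\begin{proof}
The formula holds for $i=0$. We must check that it satisfies \eqref{rec} when $k+1=j+2i$ with $i\geq1$. Put $x=2i$, and divide \eqref{rec} by the proposed value of $A(k-1,j)/\cs{k}$. Using \eqref{gj} and $[2y]=2\,[y]\,\cs{y}$, the relation becomes
\begin{multline*}
\frac{[x-1]\,[x+2j]}{[x]\,[x+2j+1]}\,\cs{x+j+1}+\cs{x+j-1}\\
=\frac{2\,\cs{x+j}}{[2j+1]}\left([j]\,\cs{j+1}\,\frac{[x-1]}{[x]}+[j+1]\,\cs{j}\,\frac{[x+2j]}{[x+2j+1]}\right).
\end{multline*}
This includes the case $j=0$, where the term with the factor $[j]$ vanishes.

Regard $x$ as a complex variable. Both sides are odd rational functions of $X=e^{\sqrt{-1}\,\psi x}$. They have at most simple poles, located at $X=0$, at $X=\infty$, and at the zeros of $[x]$ and of $[x+2j+1]$. We compare them at each of these points.
\begin{itemize}
\item Multiplied by $[x]$, both sides take at $x=0$ the value
$-[1]\,[2j]\,\cs{j+1}/[2j+1]$.
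\item Multiplied by $[x+2j+1]$, both sides take at $x=-2j-1$ the value
$-[1]\,[2j+2]\,\cs{j}/[2j+1]$.
\item As $X^{\pm1}\to\infty$, both sides are asymptotic to $2\,e^{\mp\sqrt{-1}\,\psi}\,\cs{x+j}$. For the right side this uses $[j]\,\cs{j+1}+[j+1]\,\cs{j}=[2j+1]$.
\end{itemize}
The difference is thus an odd rational function with no poles, so it is zero.
\end{proof}

In Identity~\ref{iden}, the arguments of the sines lie strictly between $0$ and $\pi$, and those of the cosines strictly between $0$ and $\pi/2$. The vectors \eqref{expand} therefore have non-negative coordinates for $0\leq k\leq m-2$. This completes the proof of Theorem~\ref{thbase}.

\begin{remark}
Two cases are left open. The change of basis in type $D_4$ is a finite computation, which we have not carried out.

In type $A$, the elements of Lemma~\ref{double} cannot give a counterexample. Suppose that $t$ joins two blocks of $W_I$, of sizes $a\leq a'$, so that $h=a$. Let $L$ be $I\cup\{t\}$ with the neighbour of $t$ in the block of size $a$ removed (nothing is removed if $a=1$). Then $b_Ib_Lb_I$ is a positive multiple of $b_I(1+a't)\,b_I$, and hence of $b_w$. So $b_w$ has a non-negative matrix.
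\end{remark}

\appendix
\section{Proof of Proposition~\ref{equiv}}

It is clear that (iii) implies (ii).

\medskip\noindent\emph{{\rm(ii)} implies {\rm(i)}.}
Let $W_J$ be the row group of $\lambda$. Its invariants in $S^\lambda$ are the multiples of $v_\lambda$, so $b_J/|W_J|$ is the orthogonal projection onto $v_\lambda$. Any two standard tableaux of shape $\lambda$ are joined by simple transpositions through standard tableaux. Hence, for every tableau $U$, there is a product $B$ of elements $b_{s_i}$ such that $Bv_U$ has a positive coordinate on $v_\lambda$. The diagonal entry at $U$ of $b_wb_JB$ is then a positive multiple of the coordinate at $U$ of $b_wv_\lambda$. This entry is non-negative by \eqref{pos} and (ii).

\medskip\noindent\emph{{\rm(i)} implies {\rm(iii)}.}
The matrix of $b_w$ for a skew shape $\lambda/\mu$ is a diagonal block of the matrix of $b_{1\times w}$ for $\lambda$. We may thus assume that the shape is a partition $\lambda$ of $n$, with $N$ columns. We work in the Specht module of the rectangle $R$ with $n$ rows and $N$ columns. The vector that we construct there is the one given by $n$ nested cups in the diagram calculus for $\mathfrak{sl}_N$.

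Encode a standard tableau by the word whose $k$-th letter is the column containing $k$. The words so obtained are the lattice words. For a letter $j$, let $\hat\jmath$ denote any arrangement of $\{1,\dots,N\}\setminus\{j\}$. We use two facts.
\begin{enumerate}
\item[(A)] Let $b_H$ be the sum of the permutations of an interval $H$ of positions. Its entries are non-negative, and an entry is positive exactly when its two words agree outside $H$ and have distinct letters in $H$ \cite{Gr}. Indeed, by Pieri's rule a skew shape has invariants only if it is a horizontal strip, and in that case the computation of Lemma~\ref{rep} applies.
\item[(B)] If $\gamma j$ is a lattice word and $\hat\jmath$ is increasing, then $\gamma j\hat\jmath$ is a lattice word.
\end{enumerate}

For $0\leq k<n$ and $0\leq p\leq k(N-1)$, let $\mathcal W_{k,p}$ be the set of lattice words of the form
\[
j_1\cdots j_k\ \,u\ \,F\ \,u'\ \,(12\cdots N)^{n-k-1}\,,
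\]
where $F$ is a permutation of $1,\dots,N$, the word $u$ has length $p$, and $uu'=\hat\jmath_k\cdots\hat\jmath_1$. We claim that each $\mathcal W_{k,p}$ is the support of a vector obtained from $v_R$ by applying elements $b_H$.

The set $\mathcal W_{0,0}$ is the support of $v_R$. For $k<n-1$, writing $F=j_{k+1}\hat\jmath_{k+1}$ shows that
\[
\mathcal W_{k,0}=\mathcal W_{k+1,\,(k+1)(N-1)}\,,
\]
since a permutation that follows a rectangular shape in a lattice word is increasing.

To pass from $\mathcal W_{k,p}$ to $\mathcal W_{k,p-1}$, apply $b_H$, where $H$ consists of the last position of $u$ and the first $N-1$ positions of $F$. Let $j$ be the last letter of $u$. By (A), a word contributes only if $F$ ends with $j$, and then $jF$ is replaced by $F'j$ for some permutation $F'$. So the new support lies in $\mathcal W_{k,p-1}$. Conversely, a word $\gamma F'j\gamma'$ of $\mathcal W_{k,p-1}$ is reached from $\gamma\,j\hat\jmath\,j\,\gamma'$ with $\hat\jmath$ increasing, and this word lies in $\mathcal W_{k,p}$ by (B). There is no cancellation, so the claim holds.

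Taking $(k,p)=(n-1,0)$, we obtain a non-negative vector $d$ whose support is the set of lattice words
\[
j_1\cdots j_n\ \hat\jmath_n\cdots\hat\jmath_1\,.
\]
Let $U=j_1\cdots j_n$ and $U'$ be standard tableaux of shape $\lambda$. Let $Q=\hat\jmath_n\cdots\hat\jmath_1$, with each factor increasing. The word $UQ$ is a lattice word by repeated use of (B), and hence so is $U'Q$. Since $Q$ determines $j_1,\dots,j_n$, the only word of the support of $d$ that ends with $Q$ is $UQ$.

For $w\in S_n$, the coordinate of $b_wd$ at $U'Q$ is therefore a positive multiple of the entry $(U',U)$ of $b_w$ on $S^\lambda$. By \eqref{pos}, the vector $b_wd$ is a non-negative combination of vectors $b_xv_R$. Its coordinates are thus non-negative by (i), which proves (iii).\qed

\end{document}
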